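# Weak pinning of two-dimensional electron solids: Exact pinning energy and two-sided bounds on the coherence length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Larkin law from the unscreened Coulomb Hamiltonian, without assuming an elastic medium or excluding dislocations. The model is the two-dimensional electron gas in a Gaussian random potential of small amplitude $\delta$, treated classically or quantum mechanically at sufficiently low density. The ground-state coherence length is of order $1/\delta$, up to a factor $\sqrt{\ln(1/\delta)}$ in either direction. The pinning energy per electron and the variance of the nearest-neighbor distance are both asymptotic to explicit multiples of $\delta^2\ln(1/\delta)$. The defect density is of smaller order. The one recent input is the universal optimality of the triangular lattice.

## I. Introduction

Over what distance does a weakly pinned Wigner crystal remain a crystal? The arguments of Larkin and of Imry and Ma [1,2] give a length inversely proportional to the disorder amplitude. They start from an elastic medium and linearize the pinning force. The electrons, however, are free to change neighbors, rotate whole grains, or form an amorphous packing adapted to the impurities.

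Das Sarma and Pan [3] recently studied the microscopic problem with a nine-electron Hartree–Fock cell and 288 classical particles. They found that disorder shortens the coherence length, which they could resolve up to $1.5$ and $5$ lattice spacings, respectively. They compared it with qualitative Larkin estimates and noted that their data determine neither asymptotic exponents nor the prefactor. A later review [4] quotes the same estimates.

Elastic theories of the pinned Wigner crystal were developed by Fogler and Huse [5] and by Chitra, Giamarchi, and Le Doussal [6]. Le Doussal and Giamarchi [7] argued that dislocations appear only well beyond the translational correlation length. The rigorous results known to us concern lattice models. Aizenman and Wehr [8] proved the Imry–Ma instability, and Dario, Harel, and Peled [9] made it quantitative. Crawford and Ruszel [10] controlled logarithmically enhanced random-field energies in a planar spin model, and we use their type of block scale.

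The clean problem was settled only in 2026, when OpenAI reported a proof of universal optimality of the triangular lattice [11]. Its Coulomb consequence follows as in Petrache and Serfaty [12]. Muratov and Simon [13] announced a separate Coulomb proof with rigidity estimates. These works do not treat disorder.

Our main result is that the Larkin picture is asymptotically correct for the true ground state. We prove matching upper and lower bounds for the coherence-length exponent, and we obtain the pinning energy and the broadening of the first coordination shell with their exact coefficients. The values of these coefficients are those of Larkin's linear model. What is new is the proof that no configuration of the electrons does better.

Section II states the results. Section III proves the stability of the clean crystal. Sections IV and V treat the pinning energy and the coherence length, and Sec. VI states the scope.

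## II. Model and results

### A. Units and disorder

Lengths are measured in units of $n^{-1/2}$ and energies in units of $e^2n^{1/2}$. Let $\Lambda$ be the unit-density triangular lattice, with spacing $a=(2/\sqrt3)^{1/2}$ and first reciprocal shell of radius $G_1$. We place $N=M^2$ electrons on the torus $\mathbb R^2/M\Lambda$, with $M$ a power of two. A configuration $X$ is identified with its periodic extension, and $\rho(f)=\sum_{i=1}^Nf(x_i)$.

The periodic jellium energy is $Ne_0+\mathcal E$, where $e_0=-1.960516$ is the lattice value [14] and

$$
\mathcal E=\int_0^\infty\frac{\mathcal E_t\,dt}{\sqrt{\pi t}},\qquad
\mathcal E_t=\frac12\sum_{i=1}^N\sum_{y\in X\setminus\{x_i\}}e^{-t|x_i-y|^2}-\frac N2\sum_{z\in\Lambda\setminus\{0\}}e^{-t|z|^2}.\tag{1}
$$

Universal optimality [11] states that $\Lambda$ minimizes the energy per particle among unit-density configurations for every nonnegative completely monotone function of squared distance. We use only the periodic Gaussian case:

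$$
\mathcal E_t(X)\ge0\quad\text{for all }t>0\text{ and all }X.\tag{2}
$$

The Hamiltonian is

$$
H=-\frac{\hbar^2}2\sum_i\nabla_i^2+\mathcal E+\delta\,\rho(V),\qquad \hbar^2=\frac1{\sqrt\pi\,r_s}.\tag{3}
$$

It acts on spin-polarized fermions, and $\hbar=0$ denotes the classical model. The potential is $V=K*\eta$, where $\eta$ is white noise and $K$ is smooth, radial, and compactly supported, with $\hat K(G_1)\ne0$. The force covariance $\Gamma(x)=\mathbb E[\nabla V(x)\otimes\nabla V(0)]$ satisfies

$$
\sum_{z\in\Lambda}\Gamma(z)=\Delta\,\mathbb 1,\qquad \Delta=\frac12\sum_{G\in\Lambda^*}|G|^2\hat K(G)^2 .
$$

Thus $\delta^2\Delta$ is the force variance used in Ref. [3]. We write

$$
\lambda=\ln(1/\delta),\qquad \mu=-e_0/8\simeq0.245065,\qquad \kappa=\Delta/(4\pi\mu).
$$

Here $\mu$ is the shear modulus [14]. The ground-state energy is $F$, a ground-state expectation is $\langle\cdot\rangle$, and the disorder average is $\mathbb E$.

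The limit $M\to\infty$ is taken first, and every statement holds for both the upper and lower limits. Terms $o(N)$ refer to this limit. Constants $c,C>0$ are independent of $M$, $\delta$, and $\hbar$.

### B. Structural observables

Two electrons are *neighbors* if their distance is below $2a/\sqrt3$. Fix a small tolerance $\alpha$. An electron is *good* if it has exactly six neighbors and they lie within $\alpha$ of the vertices of a regular hexagon of radius $a$ centered on it. Otherwise it is a *defect*.

Define a measure $S=S_{\rm g}+S_{\rm d}$ as follows.

- $S_{\rm g}$ puts mass $\sum_{j=1}^6(r_j-a)^2$ at each good electron, where $r_j$ are its neighbor distances.
- $S_{\rm d}$ puts unit mass at each defect, together with area measure on its Voronoi cell.

Without an argument, these symbols denote total masses. The bond-length variance is $\sigma^2=\mathbb E\langle S_{\rm g}\rangle/6N$, and $n_{\rm d}=\mathbb E\langle S_{\rm d}\rangle/N$ bounds the defect fraction.

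Let $\omega\ge0$ be a smooth window supported in the unit disk, with $\int\omega=1$. Choose $p\in(0,1)$ so that $\hat K\ne0$ on $\mathcal A_3$, where $\mathcal A_j=\{k:||k|-G_1|\le jp\}$. The Bragg amplitude of an image of size $L$, and its average peak height, are

$$
\mathcal B(y,k)=\frac1{L^2}\sum_{x\in X}\omega\Big(\frac{x-y}L\Big)e^{ik\cdot(x-y)},\qquad
\mathcal C(L)=\frac1N\,\mathbb E\int dy\,\Big\langle\max_{k\in\mathcal A_1}|\mathcal B(y,k)|\Big\rangle .\tag{4}
$$

The wave vector is optimized separately in each image, so a rotated or slightly strained crystal counts as coherent. Always $0\le\mathcal C\le1$.

### C. Main results

**Theorem 1.** *Let $\delta\to0$, with $\hbar=0$ or $\hbar=o(\delta^2\lambda)$. Then*

$$
\frac{\mathbb EF}N=-\frac{\Delta}{4\pi\mu}\,\delta^2\lambda\,[1+o(1)],\qquad
\frac{\sigma^2}{a^2}=\frac{\Delta}{16\pi\mu^2}\,\delta^2\lambda\,[1+o(1)],\qquad
n_{\rm d}=o(\delta^2\lambda).\tag{5}
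$$

**Theorem 2.** *For all small $\delta$, all $\hbar\le1$, and all powers of two $L\ge L_0$,*

$$
1-CL^2(\delta^2\lambda+\hbar)-\frac C{L^2}\;\le\;\mathcal C(L)\;\le\;C\left(\frac{\sqrt{\ln L}}{\delta L}\right)^{1/4}.\tag{6}
$$

Define the coherence length $\xi$ as the first $L\ge L_0$ at which $\mathcal C$ falls below a fixed threshold in $(0,1)$, with $L_0$ chosen large for that threshold. For $\hbar\le\delta^2\lambda$, Theorem 2 gives

$$
\frac{c}{\delta\sqrt{\ln(1/\delta)}}\le\xi\le\frac{C\sqrt{\ln(1/\delta)}}{\delta}.\tag{7}
$$

## III. Stability of the clean crystal

### A. Local lattice charts

For a lattice field $u$, let $\|\nabla u\|^2$ be the sum of $|u_z-u_{z'}|^2$ over nearest-neighbor bonds.

**Lemma 1.** *There are $r_0,\gamma_0>0$ with the following property. Suppose $r\ge r_0$ and $S_0=S(B(y,4r))\le\gamma_0^2$. Then there are a rigid copy $\Lambda'$ of $\Lambda$ and a field $u$ on $\Lambda'\cap B(y,2r)$ with*

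$$
\|\nabla u\|^2+r^{-2}\|u\|^2\le CS_0 .
$$

*The map $z\mapsto z+u_z$ is injective, preserves neighbors, and has as its image a set of electrons containing $X\cap B(y,r)$.*

*Proof.* The disk contains no defect. It contains a good electron near $y$, since otherwise defect cells would cover a unit area. Consecutive neighbors of a good electron are themselves neighbors. The bonds therefore triangulate $B(y,3r)$ with six nearly equilateral triangles at each vertex.

The disk is simply connected, so unfolding these triangles onto those of $\Lambda$ defines a piecewise affine map $\varphi$, as in Theil's construction [15]. On each triangle, $\operatorname{dist}(\nabla\varphi,SO(2))^2$ is at most $C$ times the sum of $(r_j-a)^2$ over its sides.

The Friesecke–James–Müller theorem [16] gives a rotation $R$ with

$$
\|\nabla\varphi-R\|_{L^2}\le C\|\operatorname{dist}(\nabla\varphi,SO(2))\|_{L^2}\le C\sqrt{S_0},
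$$

where $C$ is independent of the radius. The gradient is constant on each triangle, so the same bound holds pointwise on a slightly smaller disk. Hence $\varphi$ is injective there. Inverting it and applying Poincaré's inequality proves the lemma. ∎

Summing along lattice paths also gives $|u_z-u_{z'}|\le C(S_0|z-z'|)^{1/2}$ and $|u_z|\le C(S_0r)^{1/2}$.

### B. The cost of strain and defects

**Lemma 2.** *There is $t_*$ such that $\mathcal E_t\ge c\,te^{-ta^2}S$ for all $t\ge t_*$ and all $X$.*

*Proof.* We first treat neighbor pairs. Put $p_{xy}=t(a^2-|x-y|^2)$, and let $A_x$ be the Voronoi area of $x$. Since $\sum_x(A_x-1)=0$, these pairs contribute $e^{-ta^2}(3N+\sum_x\nu_x)$, where

$$
\nu_x=\frac12\sum_{y\text{ neighbor of }x}e^{p_{xy}}-3+2\sqrt3\,t\,(A_x-1).
$$

Call a pair *close* if its distance is below $a-\alpha'$, with $\alpha'$ fixed below. Call $x$ *crowded* if a close pair lies within $5a$ of it. There are three cases.

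(i) Let $x$ be good and uncrowded. Only its six neighbors cut the disk of radius $a/\sqrt3$ about $x$. Subtracting the six circular segments from that disk gives a lower bound on $A_x$, equal to one when all $r_j=a$. Expanding this bound,

$$
A_x-1\ge\sum_j\Big[\frac{r_j^2-a^2}{4\sqrt3}-C(r_j^2-a^2)^2\Big],\qquad
\nu_x\ge\sum_j\Big[\frac{e^{p_j}-1-p_j}2-\frac{Cp_j^2}t\Big].
$$

Now $|p_j|\le3a\alpha t$ and $e^{p_j}-1-p_j\ge cp_j^2/(1+|p_j|)$. For small $\alpha$ and large $t$, it follows that $\nu_x\ge ct\sum_j(r_j-a)^2$.

(ii) Let $x$ be an uncrowded defect. By Fejes Tóth's theorem [17], every Voronoi cell of an $a$-separated set has area at least one, with equality only for the regular hexagon. In that case no seventh point is closer than $\sqrt3a$. Compactness gives $\alpha'>0$ such that $A_x\ge1+c$. Hence $\nu_x\ge ct(1+A_x)$ for large $t$.

(iii) The number of crowded electrons is at most $C$ times the number of close pairs. Indeed, those not in a close pair are mutually separated. Each close pair contributes at least $e^{a\alpha't}$, which pays for the negative terms of size $Ct$. The crowded electrons thus contribute at least $t\sum(1+A_x)$.

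Together, these cases give $\sum_x\nu_x\ge ctS$.

For longer pairs we use the area resummation of Ref. [15]. Fix an orbit of six lattice vectors, related by $60^\circ$ rotations, of length $d\ge\sqrt3a$. Call $x$ admissible if Lemma 1 applies at $x$ with $r=r_0+10d$. At most $Cd^2S$ electrons are inadmissible.

For admissible $x$, the orbit selects six electrons at distances $d_1,\dots,d_6$. They form a hexagon of area

$$
\frac{\sqrt3}4\sum_jd_j^2+O\big(d\,S(B(x,4r))\big).
$$

The terms linear in the angles cancel because the angles sum to $2\pi$.

No point lies in more than $3d^2/a^2$ such hexagons. To see this, work in one chart around the point. The sublattice generated by the orbit has $d^2/a^2$ cosets. The slightly deformed triangles of each coset do not overlap, and each triangle belongs to three hexagons.

The total area of the hexagons is therefore at most $3Nd^2/a^2$, which gives

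$$
\sum_{x\text{ admissible}}\sum_j(d_j^2-d^2)\le Cd^4S .
$$

Use $e^{-td_j^2}\ge e^{-td^2}[1-t(d_j^2-d^2)]$ and discard all unselected pairs, whose energies are positive. The orbit then contributes at least $e^{-td^2}(3N-Ctd^4S)$. The sum of these errors over orbits is $O(te^{-3ta^2}S)$, which the neighbor term absorbs for large $t$. ∎

### C. Elastic constants

Let $\mathcal E^\flat$ be the integral in Eq. (1) restricted to $[t_0,t_1]\supset[t_*,2t_*]$. It is the excess energy of a smooth pair potential $v$ with Gaussian decay. Let $n_z$ be the occupation of the unit cell at $z$. Equation (2) and Lemma 2 give

$$
\mathcal E\ge\mathcal E^\flat\ge c_0S,\qquad \sum_zn_z^2\le C(N+\mathcal E),\tag{8}
$$

with $c_0$ independent of $t_0,t_1$. The second bound uses the Gaussians with $1\le t\le2$.

The harmonic energy of $v$ is $\mathcal D(u)=\frac12u\cdot Du$, with

$$
D(k)=\sum_z(1-\cos k\cdot z)\nabla\nabla v(z)=k^2(\mu_TP_T+\mu_LP_L)+O(k^4).
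$$

Here $P_T$ and $P_L$ are the transverse and longitudinal projections. With $\vartheta(t)=\sum_ze^{-t|z|^2}$, hexagonal symmetry gives

$$
\mu_T=\int_{t_0}^{t_1}\frac{t^2\vartheta''+2t\vartheta'}{4\sqrt{\pi t}}\,dt,\qquad
\mu_L=\int_{t_0}^{t_1}\frac{3t^2\vartheta''+2t\vartheta'}{4\sqrt{\pi t}}\,dt .
$$

At small $t$, $\vartheta-\pi/t$ is exponentially small. As $t_0\to0$ and $t_1\to\infty$, we therefore have $\mu_L\to\infty$. Two integrations by parts give $\mu_T\to-e_0/8=\mu$. For the full Coulomb interaction the nonanalytic term is longitudinal, and the transverse element is $\mu k^2+O(k^4)$ [14].

Applying Eq. (8) to small displacements bounds $D(k)$ below by $c\sum_e(1-\cos k\cdot e)\,e\otimes e$, summed over bond vectors. This is at least $ck^2$ throughout the Brillouin zone. Hence $\mathcal D(u)$ is comparable to $\|\nabla u\|^2$.

## IV. Pinning energy

### A. Trial state

Put $m=\delta\lambda^2$. Let $0\le\psi\le1$ be a smooth radial cutoff supported in $m\le|k|\le2$ and equal to one for $2m\le|k|\le1$. Let $J$ be the lattice kernel with transform $\psi P_T/(\mu k^2)$. Displace the lattice by

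$$
u_z=-\delta\sum_{z'}J(z-z')\,\nabla V(z')\,\mathbf 1_{\{|\nabla V(z')|\le\lambda\}} .
$$

Since $\sum_z|\nabla J|\le C/m$, every bond distortion is $O(1/\lambda)$. Dropping the indicator changes $u$ by less than any power of $\delta$ in every moment. We may therefore compute averages with the Gaussian field.

The force spectrum on the lattice is $\Delta\mathbb 1+O(k^2)$. The mean harmonic energy per electron is thus $\kappa\delta^2\ln(1/m)+O(\delta^2)$, and the linear term has mean zero. The moments of $u_z-u_0$ have scale $\min(\delta\sqrt\lambda|z|,\lambda^{-2})$. The cubic Coulomb remainder is consequently bounded by

$$
C\sum_{z\ne0}\frac{\mathbb E|u_z-u_0|^3}{|z|^4}=O(\delta^2/\lambda).
$$

For the disorder term, set $I(y)=\mathbb E[V(y)u_0]$. Gaussian integration by parts gives $\mathbb EV(u_0)=\mathbb E(\operatorname{div}I)(u_0)$. Each derivative of $I$ is $O(\delta\lambda)$, and $\mathbb E|u_0|^2=O(\lambda^{-4})$. Therefore

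$$
\delta\,\mathbb EV(u_0)=\delta\operatorname{div}I(0)+O(\delta^2)=-2\kappa\delta^2\ln(1/m)+O(\delta^2).
$$

For $\hbar>0$, put a radial orbital of radius $c\sqrt\hbar$ at each displaced site. The orbitals are disjoint, so their Slater determinant has no exchange term. The kinetic energy and the smearing each cost $O(\hbar)$ per electron. Altogether,

$$
\mathbb EF/N\le-\kappa\delta^2\lambda[1+o(1)]+C\hbar .\tag{9}
$$

### B. Comparison with random forces

The converse bound holds for every configuration at once.

**Proposition 3.** *For each small $\varepsilon>0$ and all sufficiently small $\delta$, there is a random variable $\Omega$, independent of the choice of $X$, such that*

$$
\mathcal E+\delta\rho(V)\ge\tfrac12c_0S_{\rm d}+\varepsilon\mathcal E-\Omega\quad\text{for all }X,\qquad
\mathbb E\Omega\le(1+7\varepsilon)\kappa\delta^2\lambda N+o(N).\tag{10}
$$

The proof occupies Secs. IV B–D. We use two standard Gaussian facts [18].

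- **Concentration.** A function of $\eta$ with Lipschitz constant $\Sigma$ exceeds its mean by $x$ with probability at most $e^{-x^2/2\Sigma^2}$.
- **Sudakov–Fernique comparison.** If two Gaussian processes have equal means and the first has smaller increment variances, its expected supremum is no larger.

Choose $t_0,t_1$ so that $\mu_T^{-1}+\mu_L^{-1}\le(1+\varepsilon)/\mu$. Then choose a small $\gamma$, and finally a small $\delta$. Constants in this proof may depend on $\varepsilon,t_0,t_1$, but any dependence on $\gamma$ is displayed.

Tile the torus with dyadic rhombic blocks $Q$. Their sides $\ell'$ range from a large constant $\ell_0$ to a power of two

$$
\ell\asymp\delta^{-1}\lambda^{-3/4}.
$$

Blocks of side $\ell$ are called *top blocks*. For any partition into blocks,

$$
\rho(V)=\sum_QY_Q,\qquad Y_Q=\int_Q\sum_{x\in X}K(y-x)\,\eta(dy).
$$

Let $Q^*$ be the concentric disk of radius $40\ell'$. Call $Q$ *regular* if $S(Q^*)\le\gamma^2$. At each scale, at most $CS/\gamma^2$ blocks are irregular.

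In a regular block, apply Lemma 1. Round the orientation to an angle $\theta\in\delta\mathbb Z\cap[0,\pi/3)$, and let $\Lambda_\theta$ be the rotated lattice through the block center. Cut off the displacement smoothly outside the doubled block $2Q$. The electrons near $Q$ are then at $z+b+U_z$, $z\in\Lambda_\theta$, where

$$
|b|\le C,\qquad \operatorname{supp}U\subset3Q,\qquad \|\nabla U\|^2\le C[S(Q^*)+\delta^2\ell'^2]\le C\gamma^2 .\tag{11}
$$

Suprema over $(b,U)$ below run over the convex set given by the first two conditions and $\|\nabla U\|^2\le C\gamma^2$.

Only sites within $C\sqrt{\ell'}$ of $Q$ contribute to $Y_Q$. We may thus insert a cutoff $\zeta_z$ equal to one on those sites, with slope $O(\ell'^{-1/2})$. Its support $Q^+$ is again within $C\sqrt{\ell'}$ of $Q$.

Consider two displacements $b+U$ with difference $w$, and interpolate linearly between them. The variance of the difference of the two values of $Y_Q$ is at most the largest value, along this path $u$, of

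$$
\sum_{z,z'}\zeta_zw_z\cdot\Gamma(z-z'+u_z-u_{z'})\,\zeta_{z'}w_{z'} .
$$

Removing $u$ from the argument of $\Gamma$ costs $C\gamma\|\zeta w\|^2$, because $|u_z-u_{z'}|\le C\gamma|z-z'|$. Since $\sum_z\Gamma(z)=\Delta\mathbb 1$, the remaining form is at most $\Delta\|\zeta w\|^2+C\|\nabla(\zeta w)\|^2$. The variance is therefore at most

$$
\Delta'\sum_{Q^+}|w_z|^2+C\|\nabla w\|^2,\qquad \Delta'=\Delta+C\gamma+C/\ell' .
$$

Sudakov–Fernique now gives, for any continuous cost $\mathcal Q(U)$,

$$
\mathbb E\sup_{b,U}[-\delta Y_Q-\mathcal Q]\le
\mathbb E\sup_{b,U}\Big[\delta\sqrt{\Delta'}\sum_{Q^+}f_z\cdot(b+U_z)+C\delta f'\cdot\nabla U-\mathcal Q\Big].\tag{12}
$$

Here $f$ and $f'$ are independent standard Gaussian vectors on sites and bonds. The right side is Larkin's random-force model. The comparison does not require the displacement itself to be small.

Take $\mathcal Q=0$. The Dirichlet lattice Green function on $3Q$ has diagonal $O(\ln\ell')$, so

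$$
\mathbb E\sup_{b,U}(-Y_Q)\le C\ell'\sqrt\lambda .\tag{13}
$$

Each $Y_Q$ in this family has Lipschitz constant $C\ell'$ as a function of $\eta$.

### C. Elastic cost and gain in a regular top block

Let $Q^\circ$ consist of the sites lying a large multiple of $\sqrt\ell$ inside $Q$. Let $P$ be the $\mathcal D$-orthogonal projection onto fields supported in $Q^\circ$. Construct $X'$ by subtracting $PU_Q$ from the displacement in every regular top block.

Since $\|\nabla PU\|\le C\|\nabla U\|\le C\gamma$, the moved electrons remain good and stay at least $\sqrt\ell$ inside their blocks. The defects and their cells are unchanged. Equation (8) thus gives $\mathcal E^\flat(X')\ge c_0S_{\rm d}(X)$.

Pairs longer than $\sqrt\ell$ change $\mathcal E^\flat$ by less than $\delta^2N$ in total, by Gaussian decay. Expand the other pairs about $\Lambda_\theta$. The linear terms cancel by inversion symmetry. The quadratic terms give $\mathcal D(U)-\mathcal D(U-PU)=\mathcal D(PU)$, and the cubic remainder is at most $C\gamma\|\nabla U\|^2$. Hence

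$$
\mathcal E\ge c_0S_{\rm d}+\sum_Q\big[\mathcal D(PU_Q)-C\gamma\|\nabla U_Q\|^2\big]-C\delta^2N .
$$

Equations (8) and (11) also give $\sum_Q\|\nabla U_Q\|^2\le C(\mathcal E+\delta^2N)$. Combine the two inequalities with weights $1-3\varepsilon$ and $\varepsilon$. For small $\gamma$ there is $c_\varepsilon>0$ such that

$$
(1-2\varepsilon)\mathcal E\ge\tfrac12c_0S_{\rm d}+\sum_Q\mathcal Q(U_Q)-C\delta^2N,\qquad
\mathcal Q(U)=(1-3\varepsilon)\mathcal D(PU)+2c_\varepsilon\mathcal D(U).\tag{14}
$$

Define the net gain $W_Q(\theta)=\sup_{b,U}[-\delta Y_Q-\mathcal Q(U)]$. In Eq. (12), the $b$ term contributes at most $C\delta\ell$. The $f'$ term, combined with $-c_\varepsilon\mathcal D(U)$, contributes at most $C\delta^2\ell^2$. Both are $o(\delta^2\lambda\ell^2)$.

Let $\mathsf G$ and $\mathsf G^\circ$ be the inverses of $D$ restricted to $3Q$ and $Q^\circ$. Maximizing separately over $PU$ and $U-PU$ gives

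$$
\mathbb EW_Q\le\frac{\delta^2\Delta'}2\left[\frac{\operatorname{Tr}\mathsf G^\circ}{1-3\varepsilon}+\frac{\operatorname{Tr}_{Q^+}\mathsf G-\operatorname{Tr}\mathsf G^\circ}{c_\varepsilon}\right]+o(\delta^2\lambda\ell^2).
$$

We claim that both traces equal $[\tau+o(1)]\ell^2\ln\ell$, where $\tau=(\mu_T^{-1}+\mu_L^{-1})/2\pi$. On the infinite lattice, the diagonal of $(D+d^{-2})^{-1}$ has trace $\tau\ln d+O(1)$.

For the upper bound, Poincaré's inequality on $3Q$ gives $D\ge(1-\lambda^{-1})(D+c\lambda^{-1}\ell^{-2})$. Thus $\operatorname{tr}\mathsf G(z,z)\le[\tau+o(1)]\ln\ell$.

For the lower bound, let $z$ be at distance $d$ from the complement of $Q^\circ$. A diagonal element of $\mathsf G^\circ$ is the supremum of $2\phi_z\cdot e-\phi\cdot D\phi$ over fields supported in $Q^\circ$, with $e$ a unit vector. Take $\phi$ to be the corresponding column of $(D+d^{-2})^{-1}$, cut off with slope $C/d$. This column has squared norm $O(d^2)$, so the cutoff costs $O(1)$. Hence $\operatorname{tr}\mathsf G^\circ(z,z)\ge\tau\ln d-C$.

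Since $\mathsf G^\circ\le\mathsf G$, the claim follows. For small $\gamma$ and $\delta$,

$$
\mathbb EW_Q(\theta)\le(1+6\varepsilon)\kappa\delta^2\lambda\ell^2 .\tag{15}
$$

### D. Orientations and defects

Equation (15) holds for a fixed orientation, whereas the electrons choose their orientations after seeing the disorder. We must bound the gain from that choice.

Adjacent regular top blocks have charts that overlap on an area of order $\ell^2$. By Eq. (11), their orientations differ by at most $C/\ell$ modulo $\pi/3$. Consider connected sets of $A$ top blocks containing a given block, with orientations obeying this constraint. There are at most $\delta^{-1}(C\lambda)^A$ of them.

For each such set, $\sum W_Q(\theta_Q)$ has Lipschitz constant $C\delta\ell\sqrt A$. Put

$$
T_A=C'\delta\ell\big(\sqrt{A\lambda}+A\sqrt{\ln\lambda}\big).
$$

By concentration, the sum exceeds its mean by $T_A$ with probability at most $\exp[-cC'^2(\lambda+A\ln\lambda)]$. Let $\Omega_1$ be the total of these overshoots over all the sets. For large $C'$, $\mathbb E\Omega_1\le\delta^2N$.

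Apply this to the connected components of the regular top blocks. A component of size $A$ borders at least $c\sqrt A$ irregular blocks, unless it fills more than half the torus. Hence $\sum\sqrt A\le C(S/\gamma^2+M/\ell)$. Using $\delta\ell\sqrt\lambda\asymp\lambda^{-1/4}$, we obtain

$$
\sum_{Q\text{ regular top}}[-\delta Y_Q-\mathcal Q(U_Q)]\le
[(1+6\varepsilon)\kappa+o(1)]\delta^2\lambda N+\frac{CS}{\gamma^2\lambda^{1/4}}+\Omega_1+o(N).\tag{16}
$$

Next divide each irregular top block into maximal regular subblocks and irregular blocks of side $\ell_0$.

For a regular subblock, combine Eq. (13) with concentration and a union bound over the $O(1/\delta)$ orientations. This gives $-Y_Q\le C'\ell'\sqrt\lambda+o_Q$, with an $X$-independent overshoot satisfying $\mathbb Eo_Q\le\delta^2\ell'$. Every such subblock has an irregular parent. Their sides therefore sum to at most $C\gamma^{-2}S\sum_{\ell'\le\ell}\ell'\le C\ell S/\gamma^2$.

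For an irregular block of side $\ell_0$, let $n_Q$ count the electrons within the range of $K$. Good electrons are separated, so $n_Q\le C+S(Q^*)\le CS(Q^*)/\gamma^2$. Concentration for $\sup_x|\int_QK(y-x)\eta(dy)|$ gives $|Y_Q|\le n_Q(C'\sqrt\lambda+o_Q)$, with $\mathbb Eo_Q^2\le\delta^4$. We bound the overshoot by $\delta n_Qo_Q\le\delta^2n_Q^2+o_Q^2$ and use Eq. (8).

The irregular top blocks thus gain at most

$$
\frac{CS}{\gamma^2\lambda^{1/4}}+C\delta^2(N+\mathcal E)+\Omega_2,\qquad \mathbb E\Omega_2\le C\delta^2N .\tag{17}
$$

For small $\delta$, the terms containing $S$ or $\mathcal E$ in Eqs. (16) and (17) total at most $\varepsilon\mathcal E$. Adding Eq. (14) proves Proposition 3. ∎

### E. Proof of Theorem 1

The kinetic energy is nonnegative, so Eq. (10) applies to every quantum state. Compare it with Eq. (9) and let $\varepsilon\to0$. This proves the energy and defect statements. Keeping $\varepsilon$ fixed gives, for all $\hbar\le1$,

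$$
\mathbb E\langle S\rangle\le C\,\mathbb E\langle\mathcal E\rangle\le CN(\delta^2\lambda+\hbar).\tag{18}
$$

For the bond variance, replace $\mathcal E$ by $\mathcal E+sS$, with $|s|\le c_0/2$. Equation (8) survives with changed constants. All Taylor expansions above involve good electrons only. On those electrons, $S$ is the nearest-neighbor pair energy with potential $2(r-a)^2$, which has shear modulus $3a^2/2$. The same proof therefore gives

$$
\frac{\mathbb EF_s}N=-\frac{\Delta\,\delta^2\lambda}{4\pi(\mu+3a^2s/2)}[1+o(1)].
$$

The variational principle gives $F_s\le F+s\langle S\rangle$ for either sign of $s$. Letting $\delta\to0$ and then $s\to0^\pm$ yields

$$
\frac{\mathbb E\langle S\rangle}N=\frac{3a^2\kappa}{2\mu}\,\delta^2\lambda\,[1+o(1)].
$$

The defect part is negligible. Dividing by six gives the value of $\sigma^2$ in Eq. (5). ∎

## V. Coherence length

### A. Order below the Larkin scale

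Suppose $S_0=S(B(y,4L))\le\gamma_0^2$. Apply Lemma 1 with $r=L$, and choose $k$ to be a shortest reciprocal vector of $\Lambda'$. Then

$$
|\mathcal B(y,k)|\ge\frac1{L^2}\sum_z\omega\Big(\frac{z+u_z-y}L\Big)\cos(k\cdot u_z)\ge1-CS_0-CL^{-2}.
$$

Here we used $\|u\|^2\le CL^2S_0$ and Poisson summation for the undisplaced window. If $S_0>\gamma_0^2$, the final bound holds trivially for large $C$. The average of $S_0$ over $y$ is $16\pi L^2S/N$. Equation (18) now proves the lower bound in Eq. (6).

### B. Response to a density-wave probe

For the upper bound we adapt the Schwartz–Soffer argument [19]. Area-preserving shears take the place of the spin rotations in Refs. [8,9]. Let $F(w)$ be the ground-state energy of $H+\rho(w)$, and put $\Phi(w)=\mathbb EF(w)$.

**Lemma 4.** *If $w$ has Fourier support in $\mathcal A_2$ and $\|w\|_\infty\le h\le C\delta^2$, then*

$$
\Phi(0)-\Phi(w)\le CNh^{4/3}\delta^{-2/3}+o(N).\tag{19}
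$$

*Proof.* Let $Z$ be the sum over unit cells of $\sup V^2$. Then $|\rho(V)|^2\le Z\sum n_z^2$. Comparison with localized orbitals on $\Lambda$ shows that, in a ground state, the kinetic energy and $\langle\mathcal E\rangle$ are at most $C(N+Z)$. Their disorder averages are $O(N)$.

Take a torus wave vector $0<|q|\le1/R$, where $R$ is large and at most $cM$. Define

$$
T_sx=x+s\chi(x),\qquad \chi(x)=\hat q^\perp\cos(q\cdot x+\beta),\qquad \beta\in\{0,\pi/2\}.
$$

This map preserves area and has inverse $T_{-s}$. Hence $V_s(x)=\int K(x-T_sy)\eta(dy)$ has the same law as $V$.

Move the ground state by $T_s$ and use it as a trial state for the potential $\delta V_s+w\circ T_{-s}$. Its probe energy is unchanged. We claim that the second $s$-derivative of each remaining term, averaged over $\beta$ and the disorder, is at most $Cq^2N$.

*Kinetic term.* The derivative is at most $2q^2$ times the kinetic energy.

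*Disorder term.* The second derivative of $V_s(T_sx)$ is a Gaussian field whose supremum on a cell has root mean square $O(q^2)$. Cauchy–Schwarz and Eq. (8) give the claim.

*Coulomb term.* A pair potential $v(r)$ is replaced by $(1-\cos q\cdot r)\partial_\perp^2v(r)$, where $\perp$ is the direction normal to $q$. For $t\ge1$ in Eq. (1), this is at most $Cq^2e^{-tr^2/2}$. These Gaussians contribute at most $Cq^2(N+\mathcal E)$.

The part with $t\le1$ has transform $\hat v(k)=2\pi\operatorname{erfc}(|k|/2)/|k|$. Its replacement vanishes at $r=0$, so the diagonal terms can be added freely. The replacement has transform

$$
k_\perp^2\big[\tfrac12\hat v(k+q)+\tfrac12\hat v(k-q)-\hat v(k)\big]\le\frac{Cq^2}{|k|}e^{-k^2/6}.
$$

For $|k|\ge2|q|$ this follows from Taylor's formula. For smaller $k$, use $k_\perp^2\hat v(k\pm q)\le2\pi|k_\perp|$. The right side is at most $Cq^2$ times the transform of the part with $t\le2$. That part has energy at most $C(N+\mathcal E)$, which completes the claim.

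Adding the trial inequalities for $\pm s$ cancels the first-order terms. Expand $w\circ T_{\mp s}$ to second order and average over $q$ and $\beta$. Hexagonal symmetry makes the average of $\chi\otimes\chi$ equal to $\frac14\mathbb 1$. We obtain

$$
\tfrac14\Phi'[\nabla^2w]+\operatorname{avg}\Phi''[g,g]\le CN/R^2,\qquad g=\chi\cdot\nabla w .\tag{20}
$$

The derivatives exist. Indeed, $\Phi$ is Lipschitz in the supremum norm, and along frequencies in $\mathcal A_3$ it is a Gaussian convolution.

Write $g=K*\tilde g$, so that $\|\tilde g\|_2\le Ch\sqrt N$. Adding a multiple of $g$ to the potential shifts the white noise. Gaussian integration by parts gives

$$
\Phi''[g,g]=\delta^{-1}\,\mathbb E\big[\langle\rho(g)\rangle\,\eta(\tilde g)\big].
$$

Plancherel's identity for the smoothed density gives $\sum_{q,\beta}|\rho(g)|^2\le Ch^2N\sum_zn_z^2$. There are at least $cN/R^2$ wave vectors. By Cauchy–Schwarz,

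$$
|\operatorname{avg}\Phi''[g,g]|\le CNh^2R/\delta .
$$

Choosing $R=(\delta/h^2)^{1/3}$ in Eq. (20) yields $\Phi'[\nabla^2w]\le CNh^{4/3}\delta^{-2/3}$.

Finally, apply this along the heat flow $w_t=e^{t\nabla^2}w$. Fourier support in an annulus implies $\|w_t\|_\infty\le Che^{-ct}$ [20]. Integrate $d\Phi(w_t)/dt=\Phi'[\nabla^2w_t]$ until the chosen $R$ reaches $cM$. The remaining probe has norm $O(M^{-3/2})$ and changes $\Phi$ by $o(N)$. This proves Eq. (19). ∎

### C. Loss of order above the Larkin scale

Put $x_L=\sqrt{\ln L}/(\delta L)$. We may assume $x_L\le1$, since $\mathcal C\le1$. On a grid $y\in y_0+L\Lambda$, consider the functions

$$
w^0(x)=\sum_y\omega\Big(\frac{x-y}L\Big)\cos[k_y\cdot(x-y)+\beta_y].
$$

Each $k_y$ lies in an $L^{-2}$ net of $\mathcal A_1$, and each $\beta_y$ is a multiple of $\pi/2$. Apply a fixed smooth Fourier cutoff equal to one on $\mathcal A_1$ and supported in $\mathcal A_2$. This changes $w^0$ by $O(1/L)$ uniformly.

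The resulting family $\mathcal W$ has uniformly bounded values and gradients, and $\ln|\mathcal W|\le CNL^{-2}\ln L$. For every configuration,

$$
\max_{\mathcal W}[-\rho(w^0)]\ge cL^2\sum_y\max_{k\in\mathcal A_1}|\mathcal B(y,k)|-CN/L .\tag{21}
$$

In the classical ground state, $-h\rho(w^0)\le F(0)-F(hw^0)$.

In the quantum case, multiply the ground state by the square roots of the normalized weights proportional to $e^{-\nu\rho(w^0)}$, and use the products as trial states. The kinetic localization error is at most $C\hbar^2\nu^2N$. The weighted mean of $\rho(w^0)$ exceeds its minimum by at most $\nu^{-1}\ln|\mathcal W|$. With $\nu^2=\delta/L$, both cases give

$$
h\Big\langle\max_{\mathcal W}[-\rho(w^0)]\Big\rangle\le\max_{\mathcal W}[F(0)-F(hw^0)]+CN\,\frac{\delta+h\ln L}L .\tag{22}
$$

To average the right side, restrict the minimization defining $F$ to states with $\langle\mathcal E\rangle\le CN$. This changes none of the energies when $Z\le CN$. That event fails with probability $O(1/N)$ by Chebyshev's inequality, so the restriction changes the average by $o(N)$.

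By Eq. (8), the restricted energies have Lipschitz constant $C\delta\sqrt N$ in $\eta$. Concentration then gives

$$
\mathbb E\max_{\mathcal W}[F(0)-F(hw^0)]\le\max_{\mathcal W}[\Phi(0)-\Phi(hw^0)]+C\delta\sqrt{N\ln|\mathcal W|}+o(N).
$$

Combine this with Eqs. (19), (21), and (22), and average over $y_0$:

$$
\mathcal C(L)\le C\left[\Big(\frac h{\delta^2}\Big)^{1/3}+\frac{\delta^2x_L}h+\frac{\ln L}L\right].
$$

The choice $h=\delta^2x_L^{3/4}$ gives $\mathcal C(L)\le Cx_L^{1/4}$ and completes Theorem 2. ∎

## VI. Discussion

### A. Scope

The proofs rely on Eq. (2). Its proof in Ref. [11] is a computer-assisted preprint, for which the authors also report a Lean formalization. We use it as stated and have not reverified it.

The results are asymptotic. The two sides of Eq. (7) differ by a factor $\ln(1/\delta)$, and we do not claim that the exponent $1/4$ in Eq. (6) is optimal. Theorem 1 requires $r_s\gg\delta^{-4}\lambda^{-2}$ in the quantum case, well beyond the values sampled in Ref. [3]. The upper bound on coherence needs only $\hbar\le1$. We do not treat the Poisson wells, open boundaries, or cage escape studied there.

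### B. Relation to Hartree–Fock theory and imaging

The trial state of Sec. IV A is a Slater determinant, and Proposition 3 holds for every state. Theorem 1 and the lower bound in Theorem 2 therefore also hold for Hartree–Fock minimizers. Shears preserve determinants, so the upper bound holds for the Bragg amplitude of the self-consistent density. That version does not need the localization step in Eq. (22).

Equation (5) gives a structural prediction with no adjustable constant:

$$
\sigma^2/a^2\simeq0.331\,\Delta\,\delta^2\ln(1/\delta).
$$

It concerns nearest-neighbor distances, so testing it does not require fitting a correlation length.

## VII. Conclusions

The ground state of the weakly disordered two-dimensional Coulomb solid is crystalline below a length of order $1/\delta$ and incoherent above it, up to the logarithms in Eq. (7). Its pinning energy and bond-length variance agree at leading order with the random-force model, even though grains, dislocations, and amorphous configurations are all admitted. The inverse-amplitude law estimated in Ref. [3] thus follows, up to those logarithms, from the microscopic Hamiltonian.
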